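\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fG}{\mathfrak G}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The optimal constant for nearly radial product functions}
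\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $f,g\in L^2(\R^d)$, the $L^2$ distance from $f(x)g(y)$ to the radial Gaussians is at most $\sqrt{2(d+1)/d}$ times its distance to the radial functions. No smallness hypothesis is required, and the constant is optimal in every dimension.
\end{abstract}
\maketitle

\section{Statement of principal result}

The only square integrable functions on $\R^d\times\R^d$ that are both radial and of the product form $(f\otimes g)(x,y)=f(x)g(y)$ are Gaussians. Christ \cite{Ch} proved that this characterization is stable. This note determines the best constant by which the distance of a product to the radial functions controls its distance to the Gaussians.

Let $\fG_d\subset L^2(\R^d)$ be the set of functions $ce^{-\gamma|x|^2}$ with $c,\gamma\in\CC$ and $\Re\gamma>0$. Let $\cR$ be the radial subspace of $L^2(\R^{2d})$, and let $\PP$ be the orthogonal projection onto $\cR$. For $\norm f=\norm g=1$, write $\Delta=\Delta(f,g)$ for the distance in $L^2\times L^2$ from $(f,g)$ to $\fG^\times=\{(G,cG):G\in\fG_d,\ c\ne0\}$. Equivalently,
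\begin{equation}\label{eq:Delta}
\Delta^2=2-\sup\big\{|\ip{f,G}|^2+|\ip{g,G}|^2:\ G\in\fG_d,\ \norm G=1\big\}.
\end{equation}
Set
\[ \kappa_d=\frac{d}{2(d+1)}. \]
The theorem of \cite{Ch} provides $c_d>0$ and $C_d<\infty$ such that for all such $f,g$,
\begin{align}
\norm{\PP(f\otimes g)}&\le 1-c_d\Delta^2,\label{eq:christ1}\\
\norm{\PP(f\otimes g)}^2&\le 1-\kappa_d\Delta^2+C_d\Delta^3.\label{eq:christ2}
\end{align}
(The left side of \eqref{eq:christ2} is printed without the square in the statement in \cite{Ch}. The proof there gives \eqref{eq:christ2}, and Theorem~\ref{thm:fourth} shows that the square is needed.) The constant $c_d$ comes from a compactness argument, while $\kappa_d$ comes from the second variation at a Gaussian. We show that $\kappa_d$ is in fact a global constant, when distance is measured between products rather than between pairs.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and all $f,g\in L^2(\R^d)$,
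\begin{equation}\label{eq:main}
\dist(f\otimes g,\cR)^2\ \ge\ \frac{d}{2(d+1)}\,\dist(f\otimes g,\fG_{2d})^2 .
\end{equation}
For every $d$ the constant is optimal, even for $f=g$. Moreover, for each $f$ there is a single $G\in\fG_d$ of norm $1$ such that for all $g$,
\begin{equation}\label{eq:main2}
\norm{\PP(f\otimes g)}^2\le(1-\kappa_d)\norm f^2\norm g^2+\kappa_d\,|\ip{f,G}|^2\,|\ip{g,G}|^2 .
\end{equation}
\end{theorem}

Both \eqref{eq:christ1} and \eqref{eq:christ2} follow, in stronger and explicit forms.

\begin{corollary}\label{cor:pairs}
If $\norm f=\norm g=1$ then
\begin{align}
\norm{\PP(f\otimes g)}&\le1-\tfrac14\kappa_d\Delta^2\ \le\ 1-\tfrac1{16}\Delta^2,\label{eq:cor1}\\
\norm{\PP(f\otimes g)}^2&\le1-\kappa_d\Delta^2+\tfrac14\kappa_d\Delta^4.\label{eq:cor2}
\end{align}
\end{corollary}

One may ask whether the last term of \eqref{eq:cor2} can be deleted. It cannot, in any dimension.

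\begin{theorem}\label{thm:fourth}
Let $d\ge1$. As $\delta\to0^+$, the supremum of $\norm{\PP(f\otimes g)}^2$ over all pairs with $\norm f=\norm g=1$ and $\Delta(f,g)=\delta$ equals
\[ 1-\kappa_d\delta^2+\gamma_d\delta^4+O(\delta^5),\qquad\text{where}\quad \gamma_d=\frac{3d^2+6d-8}{8(d+1)(3d+10)}>0. \]
The same holds for the supremum over pairs with $f=g$.
\end{theorem}

Thus the exponent $4$ in \eqref{eq:cor2} is optimal. The coefficient $\frac14\kappa_d$ is asymptotically optimal, since $4\gamma_d/\kappa_d\to1$ as $d\to\infty$. We do not determine the exact value of the best constant $c_d$ in \eqref{eq:christ1}. The results above place it in $[\frac14\kappa_d,\frac12\kappa_d]$. For $d\ge2$ it is strictly less than $\frac12\kappa_d$, because
\[ 4\gamma_d-\kappa_d^2=\frac{(d+2)^2(3d-4)}{4(d+1)^2(3d+10)}>0. \]

In holomorphic language, $\norm{\PP(f\otimes g)}\le\norm f\norm g$ is an inequality of Burbea \cite{Bu}. Stability theorems with the optimal exponent for related inequalities in Fock and Bergman spaces are in \cite{FNT}, \cite{Me}. The closest quantitative work concerns tests for Gaussian and coherent quantum states \cite{BCWW}, \cite{IOPTZ}, \cite{Y}, with bounds independent of the number of modes. For $d=1$ and $f=g$, the gradient flow argument of \cite[\S\S3--4]{BCWW} gives \eqref{eq:cor2} with twice our quartic coefficient, under the hypothesis $\norm{\PP(f\otimes f)}^2>\frac78$. That estimate does not imply \eqref{eq:main}.

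Our proof factors $\kappa_d$ as $\frac12\cdot\frac d{d+1}$. The first factor is the optimal constant for the corresponding problem in Fock space (\S\ref{sec:bisect}). The second comes from a refinement of the Lebedev--Milin inequality (\S\ref{sec:exp}). The two are joined in \S\ref{sec:proof} by restricting entire functions of many variables to a curve.

\section{Some notation}

Inner products are linear in the first variable, $\D$ is the unit disc, and $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$.

For $\nu>0$, let $\cH_\nu$ be the Hilbert space of holomorphic functions on $\D$ in which the monomials are orthogonal and $\norm{z^n}_\nu^2=n!/(\nu)_n$. Its reproducing kernel is $(1-\bar az)^{-\nu}$. The normalized kernels $k^\nu_a(z)=(1-|a|^2)^{\nu/2}(1-\bar az)^{-\nu}$ satisfy
\[ \ip{\phi,k_a^\nu}=(1-|a|^2)^{\nu/2}\phi(a). \]
This tends to $0$ as $|a|\to1$, since polynomials are dense. Let $\tau_a(z)=(a-z)/(1-\bar az)$. It is standard that $U_a\phi=k_a^\nu\cdot(\phi\circ\tau_a)$ is unitary on $\cH_\nu$, and that
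\[ U_a\phi(0)=\ip{\phi,k^\nu_a},\qquad |\ip{U_a\phi,k^\nu_z}|=|\ip{\phi,k^\nu_{\tau_a(z)}}|. \]

For $t>0$ and $N\ge1$, let $\cF_t=\cF_t(\CC^N)$ be the Fock space of entire functions in which the monomials are orthogonal and $\norm{w^\alpha}_t^2=\alpha!\,t^{-|\alpha|}$. Its reproducing kernel is $e^t_\xi(w)=e^{t\,w\cdot\bar\xi}$, and we put $E^t_\xi=e^{-t|\xi|^2/2}e^t_\xi$. The Weyl operator $W_\xi F(w)=E^t_{-\xi}(w)F(w+\xi)$ is unitary on $\cF_t$, and
\[ W_\xi F(0)=\ip{F,E^t_\xi},\qquad |\ip{W_\xi F,E^t_w}|=|\ip{F,E^t_{w+\xi}}|. \]
Both families of operators respect products: $U_a\phi\cdot U_a\chi=U_a(\phi\chi)$ and $W_\xi F\cdot W_\xi H=W_\xi(FH)$, where the operators on the right are those of $\cH_{2\nu}$ and $\cF_{2t}$.

For a unit vector $e$ in a Hilbert space and $0\le\theta<1$, define the ellipsoid
\[ \cE(e,\theta)=\big\{v:\ \norm v^2\le1-\theta+\theta|\ip{v,e}|^2\big\}. \]

\section{Preliminary lemmas}

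\begin{lemma}\label{lem:dual}
A vector $v$ belongs to $\cE(e,\theta)$ if and only if
\[ |\ip{v,b}|^2\le(1-\theta)\norm b^2+\theta|\ip{b,e}|^2\quad\text{for all vectors } b. \]
\end{lemma}

\begin{proof}
Let $A=(1-\theta)I+\theta\ip{\cdot,e}e$. The right side above is $\ip{Ab,b}$, while $\ip{A^{-1}v,v}=(\norm v^2-\theta|\ip{v,e}|^2)/(1-\theta)$. Each condition therefore says that $\norm{A^{-1/2}v}\le1$.
\end{proof}

For $z\in\D$, $x\in\R^d$ and $f\in L^2(\R^d)$ put
\[ G_z(x)=(1-z)^{-d/2}\exp\Big(-\frac\pi2\,\frac{1+z}{1-z}\,|x|^2\Big),\qquad Bf(z)=\int_{\R^d}fG_z . \]

\begin{lemma}\label{lem:B}
The operator $B$ maps the radial subspace of $L^2(\R^d)$ unitarily onto $\cH_{d/2}$, and annihilates its orthogonal complement. It maps $\fG_d$ onto the set of scalar multiples of the kernels $k_a^{d/2}$. Moreover
\[ \norm{\PP(f\otimes g)}=\norm{Bf\cdot Bg}_d . \]
In particular, $\norm{\phi\chi}_d\le\norm\phi_{d/2}\norm\chi_{d/2}$ for all $\phi,\chi\in\cH_{d/2}$.
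\end{lemma}

\begin{proof}
The scalar multiples of the $G_z$ are exactly the elements of $\fG_d$. By uniqueness for the Laplace transform, their span is dense in the radial subspace. We have $\overline{G_z}=G_{\bar z}$, and a Gaussian integration gives $\int G_{\bar a}G_z=(1-\bar az)^{-d/2}$. Thus $B$ sends $G_{\bar a}$ to the reproducing kernel at $a$, and preserves the inner products of these functions. This proves the first two assertions.

The function $G_z$ associated with $\R^{2d}$ is $G_z\otimes G_z$. Hence the $2d$-dimensional transform of $f\otimes g$ is $Bf\cdot Bg$, and the norm identity follows from the first assertion in dimension $2d$.
\end{proof}

For a finitely supported multi-index $\alpha=(\alpha_1,\alpha_2,\dots)$ define
\[ [\alpha]=\sum_jj\alpha_j,\qquad m_\nu(\alpha)=\prod_j\frac{(\nu/j)^{\alpha_j}}{\alpha_j!}. \]
Expanding $\exp(\nu\sum_jz^j/j)=(1-z)^{-\nu}$ gives
\begin{equation}\label{eq:cycle}
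\sum_{[\alpha]=n}m_\nu(\alpha)=\frac{(\nu)_n}{n!}.
\end{equation}
For an entire function $F$ on $\CC^N$ let
\[ RF(z)=F\big(z,\ z^2/\sqrt2,\ \dots,\ z^N/\sqrt N\big). \]
Note that $R(FH)=RF\cdot RH$.

\begin{lemma}\label{lem:R}
For every $\nu>0$, $R$ is a contraction from $\cF_\nu(\CC^N)$ to $\cH_\nu$. Every polynomial $\phi$ of degree at most $N$ equals $RF$ for some polynomial $F$ with $\norm F_\nu=\norm\phi_\nu$.
\end{lemma}

\begin{proof}
$R$ sends the unit vector $(\nu^{|\alpha|}/\alpha!)^{1/2}w^\alpha$ to $m_\nu(\alpha)^{1/2}z^{[\alpha]}$. So $R$ is the orthogonal direct sum, over $n\ge0$, of rank one maps from $\operatorname{span}\{w^\alpha:[\alpha]=n\}$ onto $\CC z^n$. The squared norm of the $n$th map is $\frac{n!}{(\nu)_n}\sum m_\nu(\alpha)$, summed over those $\alpha$ supported in $\{1,\dots,N\}$ with $[\alpha]=n$. By \eqref{eq:cycle} this is at most $1$, and it equals $1$ when $n\le N$.
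\end{proof}

\section{Bisection}\label{sec:bisect}

Throughout this section $N\ge1$ and $\theta\in(0,\frac12)$ are fixed. Define
\[ J:\cF_t\to\cF_{t/2}\otimes\cF_{t/2},\qquad JF(w,w')=F\big(\tfrac12(w+w')\big). \]
Since $Je^t_\xi=e_\xi^{t/2}\otimes e_\xi^{t/2}$, the map $J$ is an isometry and $J^*(\phi\otimes\chi)=\phi\chi$. In particular $\norm{FH}_{2t}\le\norm F_t\norm H_t$ for every $t>0$.

\begin{definition}
A point $\xi\in\CC^N$ is a \emph{center} of a unit vector $F\in\cF_t$ if $FH\in\cE(E^{2t}_\xi,\theta)$ for every unit vector $H\in\cF_t$. Explicitly,
\[ \norm{FH}_{2t}^2\le1-\theta+\theta\,|\ip{F,E_\xi^t}|^2\,|\ip{H,E^t_\xi}|^2 . \]
\end{definition}

\begin{proposition}\label{prop:center}
For every $t>0$, every polynomial of norm $1$ in $\cF_t$ has a center.
\end{proposition}

We first treat functions close to a constant. The general case is then reduced to this one, with no loss in $\theta$, by repeatedly passing from $\cF_t$ to $\cF_{t/2}$.

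\begin{lemma}\label{lem:base}
Let $\eta=\sqrt{1-\theta}-\sqrt{1/2}>0$. If $F$ is a polynomial with $\norm F_t=1$ and $|F(0)|^2\ge1-\eta^2$, then $F$ has a center.
\end{lemma}

\begin{proof}
Let $\xi$ maximize $|\ip{F,E^t_\xi}|$. It suffices to show that $0$ is a center of $W_\xi F$. Write $W_\xi F=a+u$ with $a\in\CC$ and $u(0)=0$. Then $|a|\ge|F(0)|>0$, so $\norm u_t\le\eta$. Since $|a+u(w)|^2e^{-t|w|^2}$ is maximal at $0$, the function $u$ has no linear part.

Write a unit vector $H\in\cF_t$ as $b+v$ with $v(0)=0$, and define $Y\ge0$ by
\[ Y^2=1-|ab|^2=\norm v_t^2+|b|^2\norm u_t^2 . \]
On homogeneous polynomials of degree $n$ we have $\norm\cdot_{2t}^2=2^{-n}\norm\cdot_t^2$. The homogeneous parts of $u$ and $v$ therefore satisfy
\[ \norm{av_n+bu_n}_{2t}^2\le\tfrac12\big(\norm{v_n}_t^2+|b|^2\norm{u_n}_t^2\big). \]
This holds for $n=1$ because $u_1=0$, and for $n\ge2$ because $2^{1-n}\le\frac12$. Hence $\norm{av+bu}_{2t}\le Y/\sqrt2$. Also $\norm{uv}_{2t}\le\norm u_t\norm v_t\le\eta Y$. Consequently
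\[ \norm{(a+u)H}_{2t}^2=|ab|^2+\norm{av+bu+uv}_{2t}^2\le|ab|^2+(1-\theta)Y^2=1-\theta+\theta|ab|^2.\qedhere \]
\end{proof}

Let $F\in\cF_t$ be a polynomial of norm $1$. The polynomial $JF$ has a finite singular value (Schmidt) decomposition
\begin{equation}\label{eq:schmidt}
JF=\sum_i\sqrt{p_i}\;\phi_i\otimes\chi_i,\qquad p_1\ge p_2\ge\dots>0,\quad\sum_ip_i=1,
\end{equation}
where $(\phi_i)$ and $(\chi_i)$ are orthonormal systems of polynomials in $\cF_{t/2}$. Fix such a decomposition and put
\[ p(F)=p_1,\qquad F^\flat=\phi_1\in\cF_{t/2}. \]
For $H\in\cF_t$ and $\phi\in\cF_{t/2}$ define
\[ q_H(\phi)=\sup\big\{|\ip{H,\phi\chi}|^2:\ \norm\chi_{t/2}=1\big\}. \]

The next identity is known in quantum optics, where $J$ describes a balanced beam splitter; see for instance \cite{LHHG}. Inductions based on Schmidt decompositions also occur in the analysis of the quantum product test \cite{SW}; see also \cite{BJW}.

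\begin{lemma}\label{lem:swap}
For every unit vector $H\in\cF_t$,
\[ \norm{FH}_{2t}^2=\sum_ip_i\,q_H(\phi_i)\qquad\text{and}\qquad\sum_iq_H(\phi_i)\le1. \]
In particular $\norm{FH}_{2t}^2\le p(F)$. Moreover $q_F(F^\flat)=p(F)$.
\end{lemma}

\begin{proof}
Let $S$ interchange the first and third factors of $\cF_{t/2}^{\otimes4}$. We claim that for all $F_1,F_2,F_3,F_4\in\cF_t$,
\[ \ip{F_1F_2,F_3F_4}_{2t}=\ip{S(JF_1\otimes JF_2),\,JF_3\otimes JF_4}. \]
By continuity it suffices to check this for $F_j=e^t_{\xi_j}$. In that case both sides equal $\exp\big(\frac t2(\xi_3+\xi_4)\cdot\overline{(\xi_1+\xi_2)}\big)$.

Let $JH=\sum_j\sqrt{p'_j}\,\phi_j'\otimes\chi_j'$ be a Schmidt decomposition. The claim, with $F_1=F_3=F$ and $F_2=F_4=H$, gives
\[ \norm{FH}_{2t}^2=\sum_{i,j}p_ip_j'\,|\ip{\phi'_j,\phi_i}|^2 . \]
On the other hand $\ip{H,\phi\chi}=\ip{JH,\phi\otimes\chi}$, so $q_H(\phi)=\sum_jp_j'|\ip{\phi_j',\phi}|^2$. All the assertions follow from these two formulas and Bessel's inequality.
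\end{proof}

\begin{lemma}\label{lem:step}
If $p(F)\le\frac12$, every point is a center of $F$. If $p(F)>\frac12$, every center of $F^\flat\in\cF_{t/2}$ is a center of $F\in\cF_t$.
\end{lemma}

\begin{proof}
Let $H\in\cF_t$ be a unit vector and write $p=p(F)$. If $p\le\frac12$ then $\norm{FH}_{2t}^2\le\frac12\le1-\theta$, which proves the first assertion.

Suppose $p>\frac12$, and write $q=q_H(F^\flat)$. Since $p_i\le1-p$ for $i\ge2$, Lemma~\ref{lem:swap} gives $\norm{FH}_{2t}^2\le pq+(1-p)(1-q)$. That is,
\begin{equation}\label{eq:pq}
2\norm{FH}_{2t}^2-1\le(2p-1)(2q-1).
\end{equation}
Let $\xi$ be a center of $F^\flat$, and put $x=1-|\ip{F,E^t_\xi}|^2$ and $y=1-|\ip{H,E^t_\xi}|^2$. For every unit vector $\chi\in\cF_{t/2}$ we have $F^\flat\chi\in\cE(E^t_\xi,\theta)$. Apply Lemma~\ref{lem:dual} with $b=H$ and with $b=F$, and take the supremum over $\chi$. This gives
\[ q\le1-\theta y,\qquad p=q_F(F^\flat)\le1-\theta x. \]
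Since $2p-1$ and $1-2\theta y$ are positive, and $4\theta^2\le2\theta$,
\begin{align*}
(2p-1)(2q-1)&\le(2p-1)(1-2\theta y)\le(1-2\theta x)(1-2\theta y)\\
&\le1-2\theta(x+y-xy).
\end{align*}
With \eqref{eq:pq} this yields $\norm{FH}_{2t}^2\le1-\theta+\theta(1-x)(1-y)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
Let $L=\sum_jw_j\,\partial/\partial w_j$, and for a polynomial $F$ of norm $1$ let $\cN(F)=\ip{LF,F}$ be its mean degree. Clearly $\cN(F)\ge1-|F(0)|^2$.

The map $J$ is an isometry that preserves homogeneous degree, and $JF$ is symmetric in its two arguments. Hence by \eqref{eq:schmidt},
\begin{equation}\label{eq:degree}
\cN(F)=2\ip{(L\otimes I)JF,JF}=2\sum_ip_i\,\cN(\phi_i)\ge2p(F)\,\cN(F^\flat).
\end{equation}
Also, applying Lemma~\ref{lem:swap} to $\phi_1=F^\flat$,
\begin{equation}\label{eq:monotone}
p(F)=|\ip{F,\phi_1\chi_1}|^2\le\norm{\phi_1\chi_1}_t^2\le p(F^\flat).
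\end{equation}

By Lemma~\ref{lem:step} we may assume that $p(F)>\frac12$. Define polynomials $F_m\in\cF_{2^{-m}t}$ of norm $1$ by $F_0=F$ and $F_{m+1}=F_m^\flat$. By \eqref{eq:monotone}, $p(F_m)\ge p(F)>\frac12$ for all $m$. By \eqref{eq:degree},
\[ 1-|F_m(0)|^2\le\cN(F_m)\le(2p(F))^{-m}\cN(F)\to0 . \]
So some $F_m$ has a center, by Lemma~\ref{lem:base}. By Lemma~\ref{lem:step} the same point is a center of $F_{m-1},\dots,F_0$ in turn.
\end{proof}

\begin{remark}
Letting $\theta\to\frac12$ and using the density of polynomials, we obtain
\[ 2\norm{FH}_{2t}^2\le\norm F_t^2\norm H_t^2+\sup_w|F(w)H(w)|^2e^{-2t|w|^2}\qquad(F,H\in\cF_t). \]
Equality holds for $t=1$ and $F=H=\cosh(aw_1)$ with $0\le a\le1$. Indeed the supremum is then $1$, while $\norm F_1^2=\cosh(a^2)$ and $2\norm{F^2}_2^2=1+\cosh^2(a^2)$.
\end{remark}

\section{Exponentiation}\label{sec:exp}

A center need not lie on the curve used to define $R$, so we must compare $RE^d_\xi$ with the kernels of $\cH_d$. The bound $\norm{RE^d_\xi}_d\le1$ is a form of the Lebedev--Milin inequality \cite[Chapter~5]{Du}. We repeat its Cauchy--Schwarz proof after using a M\"obius transformation to remove the linear term of the exponent. An improvement of that inequality under a different normalization appears in \cite{OPS}.

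\begin{proposition}\label{prop:LM}
Let $d\ge1$. For every $N$ and every $\xi\in\CC^N$ there exists $a\in\D$ such that $RE^d_\xi\in\cE\big(k^d_a,\tfrac d{d+1}\big)$.
\end{proposition}

\begin{lemma}\label{lem:derange}
Let $d\ge1$ and $b_n=(d)_n/n!$. Let $D_n$ be the sum of $m_d(\alpha)$ over all $\alpha$ with $[\alpha]=n$ and $\alpha_1=0$. Then $D_n\le b_n/(d+1)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The generating function $y=\sum_nD_nz^n=e^{-dz}(1-z)^{-d}$ satisfies $(1-z)y'=d\cdot zy$. Hence
\[ (n+1)D_{n+1}=nD_n+dD_{n-1}. \]
Since $d\ge1$, the sequence $b_n$ is nondecreasing, and so
\[ (n+1)b_{n+1}=(n+d)b_n\ge nb_n+db_{n-1}. \]
The conclusion follows by induction, starting from $D_1=0$ and $D_2=d/2=b_2/(d+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LM}]
For $u=\sum u_jz^j$ and $v=\sum v_jz^j$ holomorphic near $\overline\D$, let
\[ \cD(u,v)=\sum_jju_j\overline{v_j}=\frac1\pi\int_\D u'\,\overline{v'},\qquad \Lambda(u)=2\Re u(0)+d^{-1}\cD(u,u). \]
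We have $RE_\xi^d=e^u$ with $u(z)=-\frac d2|\xi|^2+d\sum_j\overline{\xi_j}\,z^j/\sqrt j$, and $\Lambda(u)=0$.

Let $a\in\D$ maximize $|\ip{e^u,k_a^d}|$, and put $\ell(z)=-\log(1-\bar az)$. Then $U_ae^u=e^v$, where
\[ v=u\circ\tau_a+d\,\ell-\tfrac d2\,\ell(a). \]
The form $\cD$ is invariant under composition with $\tau_a$, and $\cD(h,\ell)=h(a)-h(0)$ for every $h$. Since $\tau_a$ interchanges $0$ and $a$,
\begin{align*}
\cD(v,v)&=\cD(u,u)+2d\Re\big(u(0)-u(a)\big)+d^2\ell(a),\\
2\Re v(0)&=2\Re u(a)-d\,\ell(a).
\end{align*}
Therefore $\Lambda(v)=\Lambda(u)=0$. In other words, the number $\mu=|\ip{e^u,k^d_a}|^2=|e^{v_0}|^2$ satisfies $\mu^{-1}=e^{\cD(v,v)/d}$. Furthermore $|e^{v(z)}|^2(1-|z|^2)^d$ is maximal at $0$, so $v_1=0$.

Write $e^{v-v_0}=1+\sum_{n\ge1}h_nz^n$. Then $h_n=\sum_\alpha\prod_jv_j^{\alpha_j}/\alpha_j!$, summed over $[\alpha]=n$ with $\alpha_1=0$. By the Cauchy--Schwarz inequality,
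\[ |h_n|^2\le D_n\sigma_n,\qquad\text{where}\quad\sigma_n=\sum_{[\alpha]=n}\prod_j\frac{(j|v_j|^2/d)^{\alpha_j}}{\alpha_j!}. \]
Now $\sum_{n\ge1}\sigma_n=e^{\cD(v,v)/d}-1=\mu^{-1}-1$. By Lemma~\ref{lem:derange},
\[ \norm{e^u}_d^2=\norm{e^v}_d^2=\mu\Big(1+\sum_{n\ge1}\frac{|h_n|^2}{b_n}\Big)\le\mu+\frac{1-\mu}{d+1}=\frac1{d+1}+\frac d{d+1}\,\mu.\qedhere \]
\end{proof}

\section{Perturbation analysis}

Here we carry the expansion of \cite{Ch} to fourth order. Let $\nu=d/2$, and let $\psi_n=((\nu)_n/n!)^{1/2}z^n$ be the standard orthonormal basis of $\cH_\nu$. The numbers
\[ \lambda_n=\norm{\psi_n}_d^2=(\nu)_n/(2\nu)_n \]
are the eigenvalues computed in \cite{Ch}. They decrease strictly, with $\lambda_1=\frac12$ and $4\lambda_2=2-2\kappa_d=1+\frac1{d+1}$. We have $\psi_2^2=\rho\psi_4$ with $\rho>0$, and
\[ \rho^2=\frac{6\nu(\nu+1)}{(\nu+2)(\nu+3)},\qquad\frac{\lambda_4}{\lambda_2-\lambda_4}=\frac{(\nu+2)(\nu+3)}{\nu(3\nu+5)}. \]
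Define
\[ \beta=\frac{\rho^2\lambda_2\lambda_4}{\lambda_2-\lambda_4}=\frac{3(d+2)^2}{2(d+1)(3d+10)},\qquad\text{so that}\quad\beta-\frac1{d+1}=4\gamma_d . \]
For $\lambda>\lambda_4$ and $s\in\CC$, completing the square gives
\begin{equation}\label{eq:square}
\max_{b\in\CC}\big(\lambda_4|2b+s|^2-4\lambda|b|^2\big)=\frac{\lambda\lambda_4}{\lambda-\lambda_4}|s|^2,
\end{equation}
with the maximum attained at $2b=\lambda_4s/(\lambda-\lambda_4)$.

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Constants in this proof may depend on $d$. Put $M=1-\delta^2/2$ and $x=M^{-1}-1$. Then
\begin{equation}\label{eq:convert}
M^2(1+4\lambda_2x+\beta x^2)=1-\kappa_d\delta^2+\gamma_d\delta^4 .
\end{equation}

\emph{Upper bound.} Let $\norm f=\norm g=1$ and $\Delta(f,g)=\delta$, and put $\phi=Bf$, $\chi=Bg$. By \eqref{eq:Delta} and Lemma~\ref{lem:B}, the maximum of $(|\phi|^2+|\chi|^2)(1-|z|^2)^\nu$ over $\D$ is $2M$. After applying the same operator $U_a$ to both functions, we may assume that it is attained at $0$. A constant unitary $2\times2$ matrix then carries $(\phi,\chi)$ to $\sqrt{2M}\,(1+v,\,u)$, where
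\[ u(0)=v(0)=v'(0)=0,\qquad\norm u_\nu^2+\norm v_\nu^2\le x . \]
Pointwise, $|\phi\chi|\le M(|1+v|^2+|u|^2)$. The norm of $\cH_d$ is the $L^2$ norm of a positive measure, on the circle if $d=1$ and on $\D$ if $d\ge2$. Hence
\begin{equation}\label{eq:three}
\norm{\phi\chi}_d^2\le M^2\big(\norm{(1+v)^2}_d^2+2\norm{(1+v)u}_d^2+\norm{u^2}_d^2\big).
\end{equation}
Since $\norm u_d^2\le\frac12\norm u_\nu^2$, the product inequality of Lemma~\ref{lem:B} gives, for small $x$,
\[ 2\norm{(1+v)u}_d^2+\norm{u^2}_d^2\le\big(1+O(x^{1/2})\big)\norm u_\nu^2\le4\lambda_2\norm u_\nu^2 . \]

Write $v=c\psi_2+r$ with $r\perp\psi_2$, and $r=b\psi_4+\tilde r$ with $\tilde r\perp\psi_4$. Then
\[ (1+v)^2=1+2c\psi_2+(2r+\rho c^2\psi_4)+(2c\psi_2+r)r . \]
The last two terms vanish to order at least $3$ at the origin, and the last has $\cH_d$ norm at most $2x^{1/2}\norm r_\nu$. Thus
\begin{multline*}
\norm{(1+v)^2}_d^2\le1+4\lambda_2|c|^2+\lambda_4|2b+\rho c^2|^2+4\lambda_3\norm{\tilde r}_\nu^2\\
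+Cx^{1/2}\big(|b|^2+\norm{\tilde r}_\nu^2+|c|^4\big).
\end{multline*}
Define $\lambda$ by $4\lambda=4\lambda_2-Cx^{1/2}$. For small $x$ we have $\lambda>\lambda_3$, and \eqref{eq:square} gives
\[ \norm{(1+v)^2}_d^2\le1+4\lambda_2\norm v_\nu^2+\big(\beta+O(x^{1/2})\big)|c|^4 . \]
As $|c|^2\le x$, the right side of \eqref{eq:three} is at most $M^2(1+4\lambda_2x+\beta x^2)+O(x^{5/2})$. By \eqref{eq:convert} this is the upper bound.

\emph{Lower bound.} Take $v=c\psi_2+b\psi_4$ with $2b=\lambda_4\rho c^2/(\lambda_2-\lambda_4)$, where $c>0$ is determined by $c^2+b^2=x$. Let $f$ be the radial function with $Bf=\sqrt M(1+v)$, so that $\norm f=1$. For small $x$ we have $|v(z)|\le\frac\nu2|z|^2$ on $\D$. Hence $|1+v|^2(1-|z|^2)^\nu\le1$, with equality at $0$, and so $\Delta(f,f)=\delta$. Keeping only the terms of degree at most $4$, and using the case of equality in \eqref{eq:square},
\[ \norm{(1+v)^2}_d^2\ge1+4\lambda_2c^2+\lambda_4(2b+\rho c^2)^2=1+4\lambda_2x+\beta c^4 . \]
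Since $c^4=x^2+O(x^3)$, the lower bound follows from \eqref{eq:convert}.
\end{proof}

\section{Conclusion of the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu=d/2$. We claim that for every unit vector $\phi\in\cH_\nu$ there exists $a\in\D$ such that for all unit vectors $\chi\in\cH_\nu$,
\begin{equation}\label{eq:claim}
\norm{\phi\chi}_d^2\le1-\kappa_d+\kappa_d\,|\ip{\phi,k_a^\nu}|^2\,|\ip{\chi,k^\nu_a}|^2 .
\end{equation}
This implies \eqref{eq:main2} by Lemma~\ref{lem:B} and homogeneity, since $\norm{Bf}_\nu\le\norm f$ and $\norm{Bg}_\nu\le\norm g$. Here $G$ is the Gaussian with $BG=k^\nu_a$; if $Bf=0$, any $G$ will do.

Choose polynomials $\phi_N$ of norm $1$ and degree at most $N$ with $\phi_N\to\phi$ in $\cH_\nu$. Choose $\theta_N\in(0,\frac12)$ with $\theta_N\to\frac12$, and put $\omega_N=\theta_N\frac d{d+1}$, so that $\omega_N\to\kappa_d$.

Fix $N$. By Lemma~\ref{lem:R}, $\phi_N=RF$ for a polynomial $F$ of norm $1$ in $\cF_\nu(\CC^N)$. Proposition~\ref{prop:center}, with $\theta=\theta_N$, provides a center $\xi$ of $F$. Proposition~\ref{prop:LM} then provides $a_N\in\D$ with $RE^d_\xi\in\cE(k^d_{a_N},\frac d{d+1})$.

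Let $\chi\in\cH_\nu$ be any polynomial of norm $1$ and degree at most $N$, and write $\chi=RH$ with $\norm H_\nu=1$. Then $\phi_N\chi=R(FH)$ and $FH\in\cE(E^d_\xi,\theta_N)$. Let $R^*$ be the adjoint of the contraction $R:\cF_d\to\cH_d$. For every $b\in\cH_d$, two applications of Lemma~\ref{lem:dual} give
\begin{align*}
|\ip{\phi_N\chi,b}|^2=|\ip{FH,R^*b}|^2
&\le(1-\theta_N)\norm b_d^2+\theta_N|\ip{b,RE^d_\xi}|^2\\
&\le(1-\omega_N)\norm b_d^2+\omega_N|\ip{b,k^d_{a_N}}|^2 .
\end{align*}
By the converse implication in that lemma, $\phi_N\chi\in\cE(k^d_{a_N},\omega_N)$. That is,
\[ \norm{\phi_N\chi}_d^2\le1-\omega_N+\omega_N\,|\ip{\phi_N,k^\nu_{a_N}}|^2\,|\ip{\chi,k^\nu_{a_N}}|^2 . \]

The points $a_N$ do not depend on $\chi$. Pass to a subsequence along which they converge in $\overline\D$, and let $N\to\infty$ with the polynomial $\chi$ fixed. If the limit $a$ lies in $\D$, we obtain \eqref{eq:claim}. If it lies on the circle, then $\ip{\chi,k^\nu_{a_N}}\to0$, so $\norm{\phi\chi}_d^2\le1-\kappa_d$ and \eqref{eq:claim} holds with $a=0$. Since polynomials are dense, this proves the claim, and with it \eqref{eq:main2}.

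Because $G\otimes G$ is a unit vector in $\fG_{2d}$, \eqref{eq:main2} gives
\begin{align*}
\dist(f\otimes g,\cR)^2&=\norm{f\otimes g}^2-\norm{\PP(f\otimes g)}^2\\
&\ge\kappa_d\big(\norm{f\otimes g}^2-|\ip{f\otimes g,G\otimes G}|^2\big)\ge\kappa_d\dist(f\otimes g,\fG_{2d})^2,
\end{align*}
which is \eqref{eq:main}.

For optimality, Theorem~\ref{thm:fourth} provides, for small $\delta>0$, functions $f$ of norm $1$ with $\Delta(f,f)=\delta$ and $\dist(f\otimes f,\cR)^2=\kappa_d\delta^2+O(\delta^4)$. By \eqref{eq:Delta},
\[ \dist(f\otimes f,\fG_{2d})^2=1-(1-\tfrac12\delta^2)^2=\delta^2-\tfrac14\delta^4 . \]
The ratio of these two quantities tends to $\kappa_d$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
By \eqref{eq:Delta} and the arithmetic--geometric mean inequality, $|\ip{f,G}|^2|\ip{g,G}|^2\le(1-\frac12\Delta^2)^2$. Inserting this into \eqref{eq:main2} gives \eqref{eq:cor2}. Since $\Delta^2\le2$, the right side of \eqref{eq:cor2} is at most $1-\frac12\kappa_d\Delta^2\le(1-\frac14\kappa_d\Delta^2)^2$. Together with $\kappa_d\ge\frac14$, this gives \eqref{eq:cor1}.
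\end{proof}

\end{document}
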